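# A short proof of the spin chain–Coulomb gas correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kytölä and Peltola attach a Coulomb gas integral to each vector in a tensor product of $U_q(\mathfrak{sl}_2)$-modules. They show that algebraic properties of the vector give differential equations, Möbius covariance and explicit asymptotics for the integral. We give a short, self-contained proof of their full theorem. The asymptotics come from moving the base point of the contours, the covariance from one residue at infinity, and the differential equations from one generating function.

## 1. The theorem

Fix an irrational $\kappa>0$ and put
$$t=\frac4\kappa,\qquad q=e^{\mathrm i\pi t},\qquad [k]=\frac{q^k-q^{-k}}{q-q^{-1}},\qquad h(s)=\frac t4\,s(s+2)-\frac s2 .$$
The label $d$ of [KP] is our $s+1$, so that $h(s)=h_{1,d}$. Note that $h(-2)=1$.

**Modules.** For $s\in\mathbb Z$, the Verma module $V_s$ has basis $e_0,e_1,\dots$, with
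$$Ke_l=q^{s-2l}e_l,\qquad Fe_l=e_{l+1},\qquad Ee_l=[l][s+1-l]\,e_{l-1}.$$
For $s\ge0$, its quotient by the span of the $e_l$ with $l>s$ is the irreducible module $M_s$ of dimension $s+1$. On a tensor product, $K$, $E$ and $F$ act as
$$K\otimes K,\qquad E\otimes K+1\otimes E,\qquad F\otimes1+K^{-1}\otimes F.$$

Let $V=V_{s_n}\otimes\dots\otimes V_{s_1}$. The vector $e_{\mathbf l}=e_{l_n}\otimes\dots\otimes e_{l_1}$ has *degree* $\ell=\sum l_i$ and *weight* $\sum s_i-2\ell$. Writing $\mathbf 1_i$ for the $i$-th unit multi-index, we have
$$Ee_{\mathbf l}=\sum_i q^{\lambda_i}[l_i][s_i+1-l_i]\,e_{\mathbf l-\mathbf 1_i},\qquad \lambda_i=\sum_{k<i}(s_k-2l_k).\tag{1}$$
When all $s_i\ge0$, we identify $M=M_{s_n}\otimes\dots\otimes M_{s_1}$ with the span of the $e_{\mathbf l}$ having all $l_i\le s_i$. This identification respects $E$ and $K$, but not $F$.

**Contours.** Let $x_0<x_1<\dots<x_n$, and call $x_0$ the *anchor*. For an interval $J=[\alpha,\beta]\subset(x_0,\infty)$, let $\gamma_J$ be the simple loop made of three semicircles: a lower one from $x_0$ to $\beta$, an upper one from $\beta$ to $\alpha$, and a lower one from $\alpha$ to $x_0$.

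A *bracketing* is a family of such intervals $J_1,\dots,J_\ell$, any two nested or disjoint, each containing some $x_i$. Their endpoints must differ from each other and from the $x_i$. The loops $\gamma_{J_r}$ then meet only at $x_0$.

**Integrals.** Let $w_r$ run over $\gamma_{J_r}$, and call $\max J_r$ its *reference position*. Regard $x_i$, for $i\geq1$, as a particle of charge $s_i$, and $w_r$ as a particle of charge $-2$. List all particles as $z_1,z_2,\dots$, from left to right in the reference position, with charges $\sigma_1,\sigma_2,\dots$. Put
$$f=\prod_{a<b}(z_b-z_a)^{t\sigma_a\sigma_b/2}.$$
All arguments are $0$ at the reference position, and they are continued over the open cube $\prod_r(\gamma_{J_r}\setminus\{x_0\})$. The differences $w_r-w_{r'}$ have exponent $2t>0$, so $f$ is bounded on this cube.

Let $\mathcal A$ be the algebra of rational functions of $(x,w)$ that are symmetric in the $w_r$ and whose denominators are products of factors $x_i-x_k$ and $w_r-x_i$. For $g\in\mathcal A$, let $\int_{e_{\mathbf l}}gf$ be the integral of $gf\,dw_1\cdots dw_\ell$ for the bracketing that consists, for each $i$, of $l_i$ intervals around $x_i$ alone. Extend linearly in the vector, and define
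$$\mathcal F^{x_0}[v](x_1,\dots,x_n)=\int_v f .$$
By Cauchy's theorem, moving one endpoint at a time, these integrals do not depend on the choice of intervals. They are therefore smooth in $x$ and can be differentiated with the loops held fixed. On $M$, the map $\mathcal F^{x_0}$ is the one defined in [KP, §§3.3, 4.1].

**Operators.** The operators of Benoit and Saint-Aubin [BSA] are, with $d=s_j+1$ and $P_\nu=p_1+\dots+p_\nu$,
$$\mathcal D_j=\sum_{k=1}^{d}\ \sum_{\substack{p_1,\dots,p_k\ge1\\ P_k=d}}\frac{(-t)^{d-k}\,(d-1)!^2}{\prod_{\nu=1}^{k-1}P_\nu(d-P_\nu)}\,L_{-p_1}\cdots L_{-p_k},$$
$$L_{-p}=-\sum_{i\ne j}\Big((x_i-x_j)^{1-p}\partial_{x_i}+(1-p)\,h(s_i)\,(x_i-x_j)^{-p}\Big).$$

**Clebsch–Gordan data.** Let $s'=s_j$, $s''=s_{j+1}$ and $0\le m\le\min(s',s'')$. Define $\tau=\sum_{k=0}^mT_k\,e_{m-k}\otimes e_k$ by
$$T_0^{-1}=\prod_{r=1}^m(q-q^{-1})[r][s''+1-r],\qquad T_{k+1}=-q^{s'-2k}\,\frac{[m-k][s''+1-m+k]}{[k+1][s'-k]}\,T_k .$$
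The recursion says exactly that $E\tau=0$, and $T_0$ is the normalization of [KP]. The map $e_l\mapsto F^l\tau$ is the usual embedding of $M_{s'+s''-2m}$ in $M_{s''}\otimes M_{s'}$. Let $\iota$ be this map tensored with the identity on the other factors of $M$.

Let $B$ be the meromorphic continuation, from small $t>0$, of
$$\int_{0<w_1<\dots<w_m<1}\ \prod_r w_r^{-ts'}(1-w_r)^{-ts''}\prod_{r<r'}(w_{r'}-w_r)^{2t}\,dw .\tag{2}$$
Selberg's formula [Se], which the proof does not use, evaluates it as
$$B=\frac1{m!}\prod_{p=1}^m\frac{\Gamma(1-t(s'+1-p))\,\Gamma(1-t(s''+1-p))\,\Gamma(1+tp)}{\Gamma(1+t)\,\Gamma(2-t(s'+s''+2-m-p))}.$$

**Theorem** ([KP, Theorems 4.16 and 4.17]). *Let $v\in M$.*

**(a)** *$\mathcal F^{x_0}[v]$ is invariant under translations of $(x_0,\dots,x_n)$. If $Kv=q^sv$ with $s\in\mathbb Z$, it is homogeneous in these variables of degree $h(s)-\sum_ih(s_i)$.*

**(b)** *If $Ev=0$, then $\mathcal F[v]:=\mathcal F^{x_0}[v]$ does not depend on $x_0$.*

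**(c)** *If $Ev=0$, then $\mathcal D_j\mathcal F[v]=0$ for every $j$.*

**(d)** *If $Ev=0$ and $Kv=v$, then*
$$\mathcal F[v](x)=\prod_i\mu'(x_i)^{h(s_i)}\,\mathcal F[v](\mu(x_1),\dots,\mu(x_n))$$
*for every Möbius map $\mu$ of the upper half-plane with $\mu(x_1)<\dots<\mu(x_n)$.*

**(e)** *Let $v=\iota(\hat v)$ and $\Delta=h(s'+s''-2m)-h(s')-h(s'')$. For $x_{j-1}<\xi<x_{j+2}$, where $x_{n+1}=\infty$,*
$$\lim_{x_j,x_{j+1}\to\xi}\frac{\mathcal F^{x_0}[v](x)}{(x_{j+1}-x_j)^{\Delta}}=B\,\mathcal F^{x_0}[\hat v](x_1,\dots,x_{j-1},\xi,x_{j+2},\dots,x_n).$$

If $Ev=0$ in (e), then $E\hat v=0$, because $\iota$ is an injective module map. By (b), the anchors can then be dropped.

## 2. Earlier work and what is new

To my knowledge, [KP] contains the only previous proof of the whole theorem. Later papers quote it or reuse its lemmas [KK, LPW, FLPW]. That proof has three main parts.

- For (b) and (e), it converts between four families of integrals, using $q$-binomial identities and continuation in $\kappa$.
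- For (d), it exhibits a rational primitive and verifies it by cancelling poles of order up to three.
- For (c), it shows that the operators annihilate the integrand by an induction resting on a lemma of Dubédat [Du] about Virasoro modules. This one step can also be done with vertex operators [KP, Remark 4.10], and Zhu [Zh] gave it an elementary combinatorial proof.

We replace all three parts.

1. **Asymptotics.** The contours of a highest weight vector can be detached from the anchor and shrunk (Proposition 4). This one argument gives the limit in (e) and shows that $\mathcal F^{x_0}$ descends from $V$ to $M$. It also proves the many-point asymptotics whose proof is sketched in [KP, Proposition 5.1]. Real integrals and continuation in $\kappa$ appear only once, to identify the number $B$.
2. **Covariance.** The defect in the special conformal Ward identity is a constant multiple of $\mathcal F^{x_0}[Fv]$, and $Fv=0$ in a trivial module.
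3. **Differential equations.** Bauer, Di Francesco, Itzykson and Zuber [BDIZ] encoded $\mathcal D_j$ in a triangular recursion related to fusion with a level-two field. For our integrand, we solve that recursion by an explicit product and check it by differentiation.

We keep two known ideas: $E$ takes the boundary of a contour, and $F$ adds a loop. They go back to the contour picture of quantum groups, in particular to Felder and Wieczerkowski [FW], and are also used in [KP]. We prove both in §3. Besides elementary complex analysis we use only Runge's theorem: a function holomorphic near a compact set with connected complement is a uniform limit of polynomials on that set.

## 3. The operators $E$ and $F$

Here the $s_i$ are arbitrary integers. Since $E$ lowers the degree by one, it suffices throughout to treat vectors of a single degree.

If the total charge is $s$, then $\frac t2\sum_{a<b}\sigma_a\sigma_b=h(s)-\sum_ah(\sigma_a)$. As $h(-2)=1$, the form $f\,dw$ is homogeneous of degree $h(s)-\sum_ih(s_i)$. It is also translation invariant. Since $q$ is not a root of unity, $Kv=q^sv$ means that $v$ has weight $s$. **This proves (a).**

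All phases below follow from one rule, read off from the factor $(w-z)^{-t\sigma}$.

> **Phase rule.** When a variable $w$ moves leftwards past a particle of charge $\sigma$, the phase of $f$ is multiplied by $q^{\sigma}$ if $w$ passes below it, and by $q^{-\sigma}$ if $w$ passes above it.

Two continuous branches on an open cube have constant ratio, so it is enough to compare them at one point. The only $q$-identity we need is the geometric sum
$$\sum_{\nu=0}^{l-1}\big(q^{s-2\nu}-q^{2\nu-s}\big)=(q-q^{-1})[l][s+1-l].\tag{3}$$

**Lemma 1.** *Let $g\in\mathcal A$, and let $R(w)$ be $w^2$ or $(w-x_j)^{-p}$ with $p\ge0$. Then $\Phi=\sum_r\partial_{w_r}\big(R(w_r)gf\big)$ lies in $\mathcal Af$. If $v\in V$ and $Ev=0$, then $\int_v\Phi=0$.*

*Proof.* The apparent poles of $\Phi/f$ on the diagonals combine into
$$2t\,g\sum_{r<r'}\frac{R(w_r)-R(w_{r'})}{w_r-w_{r'}},$$
which lies in $\mathcal A$. This gives the first claim.

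Each term of $\Phi$ is absolutely integrable, since its singularities on the loops are at worst $|w_r-w_{r'}|^{2t-1}$. In $\int_{e_{\mathbf l}}\Phi$, integrate the $r$-th term in $w_r$ first. Suppose that the loop of $w_r$ surrounds $x_i$ and $\nu$ smaller loops. By the phase rule, the values of $R(w_r)gf$ at the end and at the start of the loop are
$$q^{\lambda_i-(s_i-2\nu)}\chi f_*\qquad\text{and}\qquad q^{\lambda_i+(s_i-2\nu)}\chi f_* .$$
Here $f_*$ is the integrand for $e_{\mathbf l-\mathbf 1_i}$ in the remaining variables $w'$, and
$$\chi(w')=R(x_0)\,g(x;x_0,w')\prod_k(x_k-x_0)^{-ts_k}\prod_{k}(w'_k-x_0)^{2t},$$
with principal branches. The function $\chi$ is symmetric and independent of $r$ and $\mathbf l$. It is continuous at the anchor, so Cauchy's theorem still makes the integral of $\chi f_*$ independent of the intervals. Summing over $\nu$ and $i$ with (3) and (1) gives
$$\int_v\Phi=-(q-q^{-1})\int_{Ev}\chi f_* .\qquad\square$$

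**Corollary 2.** *If $Ev=0$ and $P$ is a symmetric polynomial in the $w_r$, then $\int_vPf$ does not depend on the anchor $x_0\in(-\infty,x_1)$.*

*Proof.* Shifting the anchor and all intervals by a small real $\delta$ translates the loops by $\delta$. Substitute $w_r\mapsto w_r+\delta$, which leaves the differences $w_r-w_{r'}$ unchanged. The derivative at $\delta=0$ is $\int_v\sum_r\partial_{w_r}(Pf)$, and this vanishes by Lemma 1. $\square$

**Taking $P=1$ proves (b).**

Every bracketing defines a vector of $V$, as follows. Start from $e_0\otimes\dots\otimes e_0$. For each interval $J$, smaller ones first, apply $F$ to the tensor product of the factors with $x_i\in J$.

**Lemma 3.** *The integral of $f$ for any bracketing equals $\mathcal F^{x_0}$ of its vector.*

*Proof.* If every interval contains just one $x_i$, this is the definition. Otherwise, let $J=[\alpha,\beta]$ be a minimal interval containing several. Choose a point $c$ that separates two of them and is neither an $x_i$ nor in a smaller interval. Put $J_-=[\alpha,c]$ and $J_+=[c,\beta]$.

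Without crossing any other loop or any $x_i$, we can deform $\gamma_J$ into $\gamma_{J_+}$ followed by $\gamma_{J_-}$. On its way from $\beta$ to $c$, the variable passes above the particles inside $J_+$. Let $\sigma$ be their total charge. By the phase rule, the integrals satisfy
$$I(\dots,J,\dots)=I(\dots,J_+,\dots)+q^{-\sigma}I(\dots,J_-,\dots).$$
The vectors satisfy the same relation, since $F$ acts as $F\otimes1+K^{-1}\otimes F$. Induction on $\sum_r\#\{i:x_i\in J_r\}$ finishes the proof. $\square$

## 4. Asymptotics

Fix $j\le k$, allowing $j=k$. Let $u\in V_{s_k}\otimes\dots\otimes V_{s_j}$ have weight $s$ and satisfy $Eu=0$. Put $\Delta=h(s)-\sum_{i=j}^kh(s_i)$ and
$$v=e_{l_n}\otimes\dots\otimes e_{l_{k+1}}\otimes F^lu\otimes e_{l_{j-1}}\otimes\dots\otimes e_{l_1}.$$
Let $\hat v$ be the same tensor with $F^lu$ replaced by $e_l\in V_s$.

**Proposition 4.** *Let $x_{j-1}<\xi<x_{k+1}$ and $\eta_j<\dots<\eta_k$. Set $x_i=c+\varepsilon\eta_i$ for $j\le i\le k$. As $c\to\xi$ and $\varepsilon\downarrow0$, we have, locally uniformly in $\eta$,*
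$$\varepsilon^{-\Delta}\,\mathcal F^{x_0}[v](x)\longrightarrow\mathcal F[u](\eta)\;\mathcal F^{x_0}[\hat v](x_1,\dots,x_{j-1},\xi,x_{k+1},\dots,x_n).$$

*Proof.* **Step 1: separate the cluster.** Fix intervals for $\hat v$, and call their loops *outer*. Take an interval $J$ centred at $\xi$, so short that it contains none of their endpoints and neither $x_{j-1}$ nor $x_{k+1}$. Let $\Omega$ be the closed region bounded by $\gamma_J$. The outer loops meet $\Omega$ only at $x_0$.

Eventually $x_j,\dots,x_k$ lie in the interior of $J$. By Lemma 3, $\mathcal F^{x_0}[v]$ is then obtained by integrating first over the loops of $u$, chosen in $\Omega$, and then over the outer loops. Call $x_j,\dots,x_k$ and the variables of $u$ *inner* particles, and call the other particles *outer*. Write $f_{\rm in}$ and $f_{\rm out}$ for the products of the factors of $f$ within each class. For $z\in\Omega$, put
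$$W(z)=\frac t2\sum_{b\ \rm outer}\sigma_b\log\big(\pm(z-z_b)\big).$$
Choose the signs and continuous branches so that each logarithm is real when $z\in J$ and the outer particles are in reference position. The integrands for $v$ and $\hat v$ are
$$f=f_{\rm out}\,f_{\rm in}\prod_{a\ \rm inner}e^{\sigma_aW(z_a)},\qquad \hat f=f_{\rm out}\,e^{sW(\xi)}.$$

**Step 2: move the inner anchor.** Fix the outer variables, all different from $x_0$. Then $\phi=e^{-2W}$ is holomorphic near $\Omega$. Apart from factors that do not involve the inner variables, the inner integral is
$$\int_u f_{\rm in}\prod_r\phi(w_r).\tag{4}$$

Choose an anchor and loops for $u$ at the points $\eta$, and transport them by $z\mapsto c+\varepsilon z$. These *small loops* shrink to $\xi$, so they eventually lie in $\Omega$.

We claim that (4) is unchanged if we use the small loops. If $\phi$ is replaced by a polynomial, this is Corollary 2 for the points $x_j,\dots,x_k$ alone. By Runge's theorem, $\phi$ is a uniform limit of polynomials on the closed Jordan region $\Omega$. Both systems of loops lie in $\Omega$, and $f_{\rm in}$ is bounded on each. The claim follows.

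**Step 3: rescale.** On the small loops, all inner particles tend to $\xi$. Near $\xi$, the derivative $W'$ is bounded uniformly in the outer variables. Hence
$$\sum_{a\ \rm inner}\sigma_aW(z_a)=sW(\xi)+o(1),$$
uniformly in all integration variables and locally uniformly in $\eta$. The form $f_{\rm in}\,dw$ is homogeneous of degree $\Delta$. So the integral of $f$ over the inner variables is
$$\varepsilon^{\Delta}\,\hat f\cdot\big(\mathcal F[u](\eta)+o(1)\big).$$
Since $\hat f$ is bounded, integrating over the outer loops gives the result. $\square$

**Corollary 5.** *If $l_j>s_j\ge0$ for some $j$, then $\mathcal F^{x_0}[e_{\mathbf l}]=0$. Thus, when all $s_i\geq 0$, a vector of $V$ and its image in $M$ give the same function.*

*Proof.* Apply Proposition 4 with $k=j$ and $u=e_{s_j+1}$, which satisfies $Eu=0$. Here
$$\Delta=h(-s_j-2)-h(s_j)=s_j+1>0.$$
Take $\eta_j=0$ and $c=\xi$. Then $\mathcal F^{x_0}[e_{\mathbf l}](x)$ does not depend on $\varepsilon$, yet its product with $\varepsilon^{-\Delta}$ has a finite limit. So it is zero. $\square$

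Now apply Proposition 4 with $k=j+1$, $u=\tau$, $\eta=(0,1)$, $c=x_j$ and $\varepsilon=x_{j+1}-x_j$. By Corollary 5, it does not matter whether $F^l\tau$ is computed in the Verma modules or in their quotients. By linearity, **this proves (e)** once we identify the constant.

**Lemma 6.** $\mathcal F[\tau](0,1)=B$.

*Proof.* The loop integrals are holomorphic in $\operatorname{Re}t>0$, and the $T_k$ are rational in $q$. By the identity theorem, it suffices to treat irrational $t>0$ with $t\max(s',s'')<1$.

Let $x_0\uparrow0$ and shrink the intervals to the points $0$ and $1$. Also flatten the semicircles, shortest first, into half-ellipses of vanishing height. By Corollary 2 and Cauchy's theorem, $\mathcal F[\tau](0,1)$ does not change. Throughout,
$$|f|\le C\prod_r|w_r|^{-ts'}|1-w_r|^{-ts''}.$$
The arcs are convex, so the contribution from configurations with a variable within $\delta$ of $0$ or $1$ is uniformly $O(\delta^{1-t\max(s',s'')})$. We may therefore pass to the limit. Every term with a loop around $0$ disappears. In the remaining term, $T_0\,e_m\otimes e_0$, each variable runs from $0$ to $1$ and back.

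Number the loops from the inside out. Given an ordering of $w_1,\dots,w_m$ in $(0,1)$, let $\nu_r$ be the number of $r'<r$ with $w_{r'}>w_r$. Orderings correspond bijectively to sequences with $0\le\nu_r<r$.

Bring $w_1,w_2,\dots$ in turn from their reference positions to their places. Then $w_r$ passes the point $1$ and $\nu_r$ variables. It passes below them if it is placed on its outward leg, and above them if on its return leg. With their orientations, the two legs contribute $q^{s''-2\nu_r}-q^{2\nu_r-s''}$. For each ordering, the integral of $|f|$ is (2). Hence, by (3),
$$\mathcal F[\tau](0,1)=B\,T_0\prod_{r=1}^m\ \sum_{\nu=0}^{r-1}\big(q^{s''-2\nu}-q^{2\nu-s''}\big)=B.\qquad\square$$

## 5. Möbius covariance

Let $v\in M$ be nonzero, with $Ev=0$ and $Kv=v$. In $M$, take the least $k\geq1$ with $F^kv=0$. Then
$$0=EF^kv=[k][1-k]F^{k-1}v,$$
so $k=1$. By Corollary 5, $\mathcal F^{x_0}[Fv]=0$ also when $Fv$ is computed in $V$.

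By Lemma 3, $\mathcal F^{x_0}[Fv]$ is obtained by adding a variable $w$ whose loop surrounds all the other particles. Put $Z=\sum_a\sigma_az_a$. The total charge $\sum_a\sigma_a$ is zero, so the new factor of the integrand is single-valued and holomorphic outside this loop. At infinity,
$$\prod_a(w-z_a)^{-t\sigma_a}=1+\frac{tZ}{w}+O(w^{-2}).$$
Integrating in $w$ gives
$$2\pi\mathrm i\,t\int_vZf=\mathcal F^{x_0}[Fv]=0.\tag{5}$$

Using $\sum_a\sigma_a=0$ again, we have
$$\sum_az_a^2\,\partial_{z_a}\log f=\frac t2\sum_{a<b}\sigma_a\sigma_b(z_a+z_b)=-\frac t2\sum_a\sigma_a^2z_a .$$
Since $2h(\sigma)=\frac t2\sigma^2+(t-1)\sigma$, it follows that
$$\sum_a\big(z_a^2\partial_{z_a}+2h(\sigma_a)z_a\big)f=(t-1)Zf .$$
Apply $\int_v$. The right side vanishes by (5). The terms belonging to the $w_r$ add up to $\sum_r\partial_{w_r}(w_r^2f)$, whose integral vanishes by Lemma 1. Thus
$$\sum_i\big(x_i^2\partial_{x_i}+2h(s_i)x_i\big)\mathcal F[v]=0.\tag{6}$$

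Let $\mu_\alpha(z)=z/(1+\alpha z)$. Then $\partial_\alpha\mu_\alpha=-\mu_\alpha^2$ and $\partial_\alpha\log\mu_\alpha'=-2\mu_\alpha$. By (6), the quantity
$$\prod_i\mu_\alpha'(x_i)^{h(s_i)}\,\mathcal F[v](\mu_\alpha(x_1),\dots,\mu_\alpha(x_n))$$
is constant on the interval of those $\alpha$ for which all $1+\alpha x_i>0$. This interval contains $0$.

A map $\mu$ as in (d) preserves the order of the points, so it has no pole in $[x_1,x_n]$. By translation we may assume $x_1=0$. Then $\mu=\mu(0)+\mu'(0)\mu_\alpha$ with $\alpha$ in the above interval. Part (a), with $h(0)=0$, handles the affine factor. **This proves (d).**

## 6. The differential equations

Fix $j$ and put $d=s_j+1$. In this section, $a$ and $b$ range over all particles other than $x_j$, and $y_a=z_a-x_j$. Define
$$\hat L_{-p}=-\sum_a\Big(y_a^{1-p}\partial_{z_a}+(1-p)h(\sigma_a)y_a^{-p}\Big).$$
Let $\hat{\mathcal D}_j$ be $\mathcal D_j$ with each $L_{-p}$ replaced by $\hat L_{-p}$.

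**Lemma 7.** $\hat{\mathcal D}_jf=0$.

*Proof.* Introduce a formal variable $\zeta$ and set
$$G=\sum_{k\ge0}G_k\zeta^k=f\prod_a\Big(1-\frac{\zeta}{y_a}\Big)^{-\sigma_a/2},\qquad \rho_a=\frac{\zeta}{y_a-\zeta},\qquad \rho=\sum_a\sigma_a\rho_a .$$
For $\theta=\zeta\partial_\zeta$, we have $\theta G=\frac12\rho\,G$ and $\theta\rho_a=\rho_a+\rho_a^2$. Therefore
$$\frac{\theta(\theta-d)G}{G}=\frac{\rho^2}4+\frac12\sum_a\sigma_a\rho_a^2-\frac{s_j}2\,\rho .\tag{7}$$

On the other hand, summing geometric series and differentiating $G$ give
$$\sum_{p\ge1}\zeta^p\hat L_{-p}=\sum_a\big(h(\sigma_a)\rho_a^2-\rho_ay_a\partial_{z_a}\big),$$
$$y_a\partial_{z_a}\log G=\frac t2s_j\sigma_a+\frac t2\sum_{b\ne a}\frac{\sigma_a\sigma_b\,y_a}{y_a-y_b}-\frac12\sigma_a\rho_a .$$
Since $\rho_ay_a-\rho_by_b=-\rho_a\rho_b(y_a-y_b)$, we obtain
$$\frac1G\sum_{p\ge1}\zeta^p\hat L_{-p}G=\sum_a\Big(h(\sigma_a)+\frac{\sigma_a}2\Big)\rho_a^2+\frac t2\sum_{a<b}\sigma_a\sigma_b\rho_a\rho_b-\frac{ts_j}2\,\rho .$$
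As $h(\sigma)+\sigma/2=t(\sigma^2/4+\sigma/2)$, this is $t$ times (7). Comparing coefficients of $\zeta^k$ yields
$$-t\,k(d-k)\,G_k=\sum_{p=1}^k\hat L_{-p}G_{k-p},\qquad G_0=f.\tag{8}$$

At $k=d$ the left side is zero. On the right side, use (8) repeatedly to eliminate $G_{d-1},\dots,G_1$. The result is
$$0=\sum_{k=1}^d\ \sum_{\substack{p_1,\dots,p_k\ge1\\P_k=d}}\frac{(-t)^{1-k}}{\prod_{\nu=1}^{k-1}P_\nu(d-P_\nu)}\,\hat L_{-p_1}\cdots\hat L_{-p_k}f .$$
Multiply by $(-t)^{d-1}(d-1)!^2$. $\square$

It remains to integrate, by the standard screening argument. Because $h(-2)=1$, every $g\in\mathcal A$ satisfies
$$\hat L_{-p}(gf)=L_{-p}(gf)-\sum_r\partial_{w_r}\big((w_r-x_j)^{1-p}gf\big).$$
By Lemma 1, $\hat L_{-p}$ maps $\mathcal Af$ to itself, and for $Ev=0$ we have
$$\int_v\hat L_{-p}(gf)=L_{-p}\int_vgf .$$
Iterating and using Lemma 7 gives
$$\mathcal D_j\mathcal F[v]=\int_v\hat{\mathcal D}_jf=0 .$$
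**This proves (c)** and completes the proof of the theorem. $\blacksquare$
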